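# Small Worlds from Link Distributions in Food Webs

Claude

*Autonomous unpublished manuscript*

## Abstract

Some species-rich food webs combine high clustering and short paths with a distribution of links $P(k)\propto k^{-\gamma}$, $\gamma\approx1$. We prove that in large webs this distribution produces the other two properties. Consider all simple graphs on $S$ species with such degrees and cutoff $K$, and let $\kappa=\lim K^2/(S\langle k\rangle)$. For $\gamma=1$, such graphs exist when $\kappa<\kappa^*=3.606\ldots$ and not when $\kappa>\kappa^*$. For $0<\kappa<\kappa^*$, almost all of them have path length $5/2+o(1)$ and clustering $c+o(1)$. The constant $c$ is determined by an integral equation, is at least $3\kappa/16$, and tends to one at $\kappa^*$. The clustering law extends to every $1\le\gamma<2$, and the path length crosses from two to three in a window of width $1/\ln K$ around $\gamma=1$. We discuss what this implies for inferences about community organization.

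## I. Introduction

A lasting problem in community ecology is to decide which regularities of food webs need their own biological explanation and which are by-products of simpler ones (Cohen et al., 1990). The problem becomes precise when a web is treated as an undirected simple graph on $S$ species, with a link wherever one species eats another.

Montoya and Solé (2000) reported two regularities in well-resolved webs: (a) the *small world* (SW) pattern of Watts and Strogatz (1998), and (b) a skewed distribution $P(k)$ of the number of links per species. For the Ythan estuary and Silwood webs they fitted $P(k)\propto k^{-\gamma}$ with $\gamma$ between 0.94 and 1.13. They suggested that these features reflect self-organization towards homeostasis.

Two quantities define the SW pattern. Let $k_i$ be the degree of species $i$, let $c_i$ be the fraction of pairs of its neighbors that are linked, and let $d(i,j)$ be the length of a shortest path. The clustering coefficient $C_v$ is the mean of $c_i$ over species with $k_i\ge2$. The path length $L$ is the mean of $d(i,j)$ over connected pairs. A web is a SW if $L$ is comparable to its value $L^{rand}$ in an Erdős–Rényi graph of the same density, while $C_v\gg C_v^{rand}=\langle k\rangle/S$.

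Later work confirmed the short paths (Williams et al., 2002) but qualified the rest. Camacho et al. (2002) found exponential degree tails and clustering of order $1/S$, both in data and in simulations of the niche model. Dunne et al. (2002) found (a) and (b) mainly in webs of low connectance. Is (a) independent evidence of organization, or does it follow from (b)?

The available theory does not settle this. For random graphs with given degrees and no large hubs, Newman (2003) obtained

$$C_v\approx\frac{\langle k(k-1)\rangle^2}{S\langle k\rangle^3}.\tag{1}$$

For $2<\gamma<3$ clustering vanishes with size (Colomer-de-Simon and Boguñá, 2012; Gao et al., 2020). For $\gamma<2$, Seyed-allaei et al. (2006) argued that it should be high, neglecting degree correlations, and Timár et al. (2016) studied particular rewiring models with $\gamma=1$. Catanzaro et al. (2026) obtained non-vanishing clustering in a model with independent links and infinite-mean fitness. Van den Esker et al. (2005) found bounded distances for $\gamma<2$, but in multigraphs and for cutoffs away from the scale $S^{1/\gamma}$. That scale is the largest a simple graph allows (Baek et al., 2012). It is the one that matters here, and there the ban on multiple links changes the leading order.

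In this paper we determine the clustering of simple graphs with exactly prescribed degrees on this scale, together with their path length for $\gamma\approx1$. To our knowledge these limits are new. The reported association between (a) and (b) then becomes a theorem about almost all large webs.

## II. Small Worlds with Given Degrees

Most static food web models specify who may eat whom. We specify only how many links each species has. Fix degrees $k_1\ge\dots\ge k_S\ge1$ with even sum $M=S\langle k\rangle$, and choose $G$ uniformly among the simple graphs having them. Limits are taken as $S\to\infty$, and random quantities converge in probability. "Whp" means with probability tending to one, that is, for all but a vanishing fraction of the possible webs.

For a power law $P(k)\propto k^{-\gamma}$ on $1\le k\le K$, we give degree at least $k$ to exactly $\lfloor S\sum_{j\ge k}P(j)\rfloor$ species. One degree is raised by one if parity requires it. Either $\gamma\in[1,2)$ is fixed, or $\gamma=1+\lambda/\ln K$ with fixed real $\lambda$. In the second case, $\kappa^*$ and $c$ below take their values at $\gamma=1$. We assume that $\kappa=\lim K^2/M$ is finite, and define

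$$\kappa^*(\gamma)=\frac{(2-\gamma)(z^{1-\gamma}-1)}{(\gamma-1)z},\qquad \gamma z^{2-\gamma}=\gamma-1+(2-\gamma)z,\quad 0<z<1.\tag{2}$$

At $\gamma=1$ this is read as a limit: $\kappa^*=m(m+2)=3.606\ldots$, where $m>0$ solves $e^m=m+2$.

**Theorem 1.** *If $\kappa>\kappa^*$, no web has these degrees for large $S$. If $\kappa=0$, then $C_v\to0$. If $0<\kappa<\kappa^*$, webs exist for large $S$ and have the following properties.*

1. *$C_v\to c(\gamma,\kappa)\in(0,1)$, with $c$ given by (5), (6) and (13).*

2. *$c=\left(\frac{2-\gamma}{3-\gamma}\right)^2\kappa+O(\kappa^2)$ as $\kappa\to0$, and $c\to1$ as $\kappa\uparrow\kappa^*$. Moreover, $c(1,\kappa)\ge3\kappa/16$ throughout.*

3. *For $\gamma=1+\lambda/\ln K$,*
$$L\to2+\frac{1-(1+\lambda)e^{-\lambda}}{(1-e^{-\lambda})^2},\tag{3}$$
*which is $5/2$ at $\lambda=0$. For fixed $\gamma>1$, whp $3-o(1)\le L\le4+o(1)$.*

For $\gamma=1$ we have $\langle k\rangle\sim K/\ln K$, so $C_v^{rand}\sim\kappa/\ln^2S$ and $L^{rand}\to2$. Almost every web with these degrees is therefore a SW:

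$$C_v/C_v^{rand}\ge\left(\tfrac3{16}-o(1)\right)\ln^2S,\qquad L/L^{rand}\to\tfrac54.$$

Formula (1) gives the first term of $c$ at small $\kappa$, but it is not exact. At $\kappa^*$, where $c$ tends to one, it predicts 0.90 for $\gamma=1$ and 1.23 for $\gamma=3/2$.

The power law is a special case of a more general result. Put $n=\sqrt M$ and assume the following.

- **(A1)** $k_{\lfloor sn\rfloor+1}/n\to x(s)$ for every $s\ge0$, where $x$ is continuous and positive, with $\int_0^\infty x=1$.
- **(A2)** $\langle k\rangle/\ln^2S\to\infty$.
- **(A3)** For every $r>0$,
$$D(r):=r^2+\int_r^\infty\min(x(s),r)\,ds-\int_0^r x(s)\,ds>0.\tag{4}$$

**Theorem 2.** *Under (A1)–(A3), webs with these degrees exist for large $S$. The equation*

$$x(s)=\int_0^\infty W(s,t)\,dt,\qquad W(s,t)=\frac{f(s)f(t)}{1+f(s)f(t)},\tag{5}$$

*has exactly one solution, up to null sets, with $f/x$ bounded away from zero and infinity. Put $Z=\int_0^\infty f$.*

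*(a) The clustering converges:*
$$C_v\to c=1-Z^{-2}\in(0,1).\tag{6}$$
*Also, $c_i\to c$ for any species with $1\ll k_i\ll n$.*

*(b) Whp $L\le4+o(1)$. Suppose further that $P(k)\to0$ for each fixed $k$, and that the fraction of pairs with $k_ik_j>\Lambda n$ tends to the same $\varphi$ for every $\Lambda>0$. Then $L\to3-\varphi$.*

The proof first describes the wiring of the hubs by maximum entropy (Park and Newman, 2004). This step follows Chatterjee et al. (2011) and Barvinok and Hartigan (2013) for dense graphs; see Mehrdad (2026) for sparser ones. It does not determine $C_v$ or $L$, because these are averages over species, and almost all species together carry a vanishing fraction of the links. The essential step is Lemma 4, which recovers the neighborhoods of those species.

Below, $a$ and $C$ are positive constants that may change from line to line. We write $N(i)$ for the neighbors of $i$ and $N[i]=N(i)\cup\{i\}$. We also put $b=x(0)$ and $\eta(r)=\int_r^\infty x$. While proving Theorem 2 we set $K=k_1$ and $J=2K+2$. By monotonicity and Scheffé's lemma, the convergence in (A1) is uniform and in $L^1$. In particular $S/n\to\infty$ and $k_J\ge an$.

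### Link probabilities

**Lemma 1.** *For large $S$ the degrees are realizable, and there are $f_1\ge\dots\ge f_S>0$ such that*

$$p_{ij}=\frac{f_if_j}{1+f_if_j},\qquad\sum_{j\ne i}p_{ij}=k_i,\qquad \frac{ak_i}{n}\le f_i\le \frac{Ck_i}{n}.\tag{7}$$

*The functions $f_{\lfloor sn\rfloor+1}$ converge in $L^1$ to the unique solution of (5).*

*Proof.* By Erdős and Gallai (1960), the degrees are realizable if and only if

$$D_S(r)=r(r-1)+\sum_{i>r}\min(k_i,r)-\sum_{i\le r}k_i$$

is nonnegative for all $1\le r\le S$. For $r\le k_J$ the middle term is at least $(J-r)r>Kr$. For $r>K+1$ the first term exceeds $Kr$. For $r=O(n)$ we have $D_S(r)/M=D(r/n)+o(1)$ uniformly, which covers the remaining range. Thus $D_S(r)\ge1$ for all $r$.

For disjoint sets $X,Y$ define

$$\Delta(X,Y)=|X|(S-1-|Y|)-\sum_{X}k_i+\sum_{Y}k_i.$$

Then $\Delta(X,Y)\ge D_S(|X|)$ when $X$ is nonempty, so $\Delta\ge1$ unless both sets are empty. Put $X_t=\{i:\theta_i>t\}$ and $Y_t=\{i:\theta_i<-t\}$. Since $\ln(1+e^y)\ge\max(y,0)$,

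$$\sum_{i<j}\ln(1+e^{\theta_i+\theta_j})-\sum_ik_i\theta_i\ \ge\int_0^\infty\Delta(X_t,Y_t)\,dt\ \ge\max_i|\theta_i|.$$

The left side therefore has a minimizer, and $f_i=e^{\theta_i}$ solves the equations in (7). Subtracting two of these equations shows that the $f_i$ are ordered like the $k_i$.

Let $Z_S=\sum_if_i/n$. From $p_{ij}\le f_if_j$ we get $f_i\ge k_i/(nZ_S)$ and $Z_S\ge1$. Also $f_1f_J\le1$, since otherwise $k_1>(J-1)/2>K$. For $l\ge J$ it follows that $k_l\ge f_l(nZ_S-f_l)/2\ge f_lnZ_S/4$. Hence

$$f_l\le\frac{4k_l}{nZ_S}\quad(l\ge J),\qquad f_1\le\frac1{f_J}\le CZ_S.\tag{8}$$

The bounds in (7) follow once $Z_S$ is shown to be bounded.

Suppose that $Z_S\to\infty$ along a subsequence, and put $\tau=\sqrt{\ln Z_S}$. By pigeonhole, some interval $(t-\tau,t+\tau)\subset(\tau^2/4,\tau^2/2)$ contains $|\theta_i|$ for only $O(J/\tau)$ indices $i<J$. Take $X=X_t$ and $Y=Y_t$. By (8), all $l\ge J$ lie in $Y$, and

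$$nZ_S\le C|X|Z_S+J\sqrt{Z_S}+4n/Z_S.$$

Thus $an\le|X|\le J$, and (A3) gives $\Delta(X,Y)\ge aM$.

On the other hand, the degree equations give

$$\Delta(X,Y)=\sum_{i\in X,\ j\notin Y,\ j\ne i}(1-p_{ij})+\sum_{i\in Y,\ j\notin X,\ j\ne i}p_{ij}.$$

A term with $i,j<J$ is at most $e^{-\tau}$ unless $i$ is one of the $O(J/\tau)$ exceptional indices. Terms with an index at least $J$ occur only in the second sum. They total at most $2(4n/Z_S)(J\sqrt{Z_S}+4n/Z_S)$. So $\Delta(X,Y)=o(M)$, a contradiction.

By Helly's theorem and (7), every subsequence of the step functions has a further subsequence converging in $L^1$, and its limit solves (5). If $f$ and $\tilde f$ are two solutions and $u=\ln(f/\tilde f)$, then

$$\iint(W-\tilde W)\,(u(s)+u(t))\,ds\,dt=0.$$

The integrand is positive wherever $u(s)+u(t)\ne0$, so $u=0$ almost everywhere. ∎

### Wiring of the hubs

Let $e(X,Y)$ count the ordered linked pairs in $X\times Y$. Let $p(X,Y)$ be the sum of $p_{ij}$ over $X\times Y$, with $p_{ii}=0$.

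**Lemma 2.** *For every $\varepsilon>0$, whp $|e(X,Y)-p(X,Y)|\le\varepsilon M$ for all sets $X,Y$.*

*Proof.* Let $G^\circ$ have independent links with probabilities $p_{ij}$. The probability of a graph depends only on its degrees, so $G^\circ$ conditioned on the prescribed degrees is $G$. By Bernstein's inequality and a union bound, $G^\circ$ violates the claim with probability at most $2\cdot4^Se^{-aM}$, where $a$ depends on $\varepsilon$. Since $S=o(M)$, it suffices to show that $G^\circ$ has the prescribed degrees with probability $e^{-o(M)}$.

The expected total degree error is at most $\sum\sqrt{k_i}\le\sqrt{SM}$. Thus, with probability at least $1/3$, the error is at most $2\sqrt{SM}$ and the claim holds for $G^\circ$ with a small fixed $\varepsilon$. By (7), any $J$ of the first $2J$ species then span at least $aM$ links.

We repair such a graph. First delete links until no degree is too large. The total deficit is now even and at most $2\sqrt{SM}$. Choose species $u,w$ with a deficit, allowing $u=w$ if it lacks two links. Since $|N[u]\cup N[w]|\le J$ and only $o(M)$ links are ever deleted, some link $yy'$ avoids this set. Replace it by $uy$ and $wy'$, and repeat.

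At most $\ell=5\sqrt{SM}$ pairs are changed. Each repaired graph has at most $S^{2\ell}$ preimages, and by (7) each change alters the probability by a factor of at most $S^3$. The required probability is thus at least $S^{-5\ell}/3$, which is $e^{-o(M)}$ by (A2). ∎

### Neighborhoods of ordinary species

Give species $i$ a set of $k_i$ labelled half-links, or *stubs*. Then $G$ comes from a uniform pairing of the stubs without loops or multiple links. Given $G$, the neighbors of each species are assigned to its stubs independently in uniformly random order. The next bound uses the switching method of McKay (1981).

**Lemma 3.** *There is $\delta>0$ with the following property. Condition on the presence of a feasible set $F$ of at most $S$ stub pairs. Let $\alpha,\beta$ be stubs outside $F$, at species $u,w$, with $k_w\le\delta n$. Then $\alpha$ is paired with $\beta$ with probability at most $C/M$.*

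*Proof.* Given a pairing containing $F$ and $\alpha\beta$, choose a pair $\alpha'\beta'$ outside $F$, with $\alpha'$ not at $N[u]$ and $\beta'$ not at $N[w]$. Replacing the two pairs by $\alpha\alpha'$ and $\beta\beta'$ keeps the graph simple, and the result determines the original pairing. The number of choices is at least

$$M-\sum_{i\le K+1}k_i-(k_w+1)K-2|F|\ \ge\ (\eta(b)-\delta b-o(1))M.\tag{9}$$

Take $\delta=\eta(b)/(2b)$. ∎

For large fixed $R$, call the species $i\le Rn$ *hubs*, and let $U_R$ contain the rest. The set $U_R$ has $(\eta(R)+o(1))M$ stubs. On the hubs, (7) gives $a_R\le p_{ij}\le1-a_R$ for some $a_R>0$. Put $\nu=f/Z$, a probability density on $[0,\infty)$.

**Lemma 4.** *Fix $q$. Let $\alpha_1,\dots,\alpha_q$ be distinct stubs at species of degree $o(n)$, and let $u_1,\dots,u_q$ be the species to which they lead.*

*(a) Whp the $u_j$ are distinct. The graph they induce converges in law to the following one: draw $s_1,\dots,s_q$ independently from $\nu$, and link each pair $j,l$ independently with probability $W(s_j,s_l)$.*

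*(b) For every $\varepsilon>0$ there is $a>0$ such that, with probability at least $1-\varepsilon-o(1)$, both $N(u_1)\cap N(u_2)$ and $N(u_1)\setminus N(u_2)$ contain at least $an$ species.*

*Proof.* Fix a large $R$ and take a uniform simple pairing $G'$. Independently choose uniform stubs $\beta_1,\dots,\beta_q$ of $U_R$. Let $\beta_j$ belong to $h_j$ and lead to $u'_j$ in $G'$. Given $G'$, the $u'_j$ are independent, with law proportional to $e(\{i\},U_R)$.

Lemma 2, applied separately to the positive and negative differences, shows that whp

$$\sum_i|e(\{i\},U_R)-p(\{i\},U_R)|=o(M).$$

For $l\in U_R$ and $i\neq l$ we have $p_{il}=f_if_l(1+O(x(R)))$. Consequently, whp the conditional law of $u'_j$ is within $O(x(R))+o(1)$ in total variation of the deterministic law

$$\pi(i)=f_i/(nZ_S).$$

For $j=1,\dots,q$ in turn, exchange the partners of $\alpha_j$ and $\beta_j$ if this gives a simple pairing, and otherwise do nothing. For fixed $\beta_j$, each step is an involution on simple pairings. The final pairing is therefore uniform, and we take it as $G$.

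Let $\alpha_j$ belong to $v_j$ and lead to $y_j$ in $G'$. All the exchanges succeed, without interfering, if three conditions hold in $G'$.

1. No two of the $\alpha_j$ are paired. By Lemma 3 this fails with probability $O(1/M)$.
2. The $2q$ species $h_j,u'_j$ are distinct and avoid $\bigcup_lN[v_l]$. This fails with probability $o(1)$, because that union has size $o(n)$ and, given $G'$, each $h_j$ and $u'_j$ has point probabilities $O_R(1/n)$.
3. No $h_j$ is linked to $y_j$. Condition on $\beta_j$ and on the pair containing $\alpha_j$. Apart from failures of condition 2, Lemma 3 bounds the failure probability by $Ck_{h_j}K/M=O(x(R))$.

When these conditions hold, $u_j=u'_j$. The links among these species are the same in $G$ and $G'$, and the two graphs differ in at most $4q$ pairs. Since $x(R)\to0$, it suffices to prove (a) and (b) for independent samples from $\pi$, drawn independently of the graph.

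For such samples, $\pi(i)\le C/n$ and $\pi(U_R)\le C\eta(R)$. Also $n\pi(\lfloor sn\rfloor+1)\to\nu(s)$ in $L^1$. We may thus restrict the samples to the hubs and let $R\to\infty$ afterwards.

For (a), the probability of a given induced graph is a weighted sum of products of link and non-link indicators. Replace these by $p_{ij}$ and $1-p_{ij}$ one at a time, as in the counting lemma of Lovász and Szegedy (2006). With all other sample points fixed, the remaining factors form a product of a bounded function of $i$ and a bounded function of $j$. Each replacement therefore costs $o(1)$ by Lemma 2. Lemma 1 identifies the limit.

For (b), Lemma 2 implies the following whp, uniformly over sets $X$ of at least $a_Rn/2$ hubs: all but $o(n)$ hubs are linked to a fraction of $X$ between $a_R/2$ and $1-a_R/2$. Apply this first to the set of all hubs, and then to the set of hub neighbors of $u_1$. ∎

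### Clustering

At most $n/\varepsilon$ species have degree above $\varepsilon n$, whereas the number with degree at least two is much larger than $n$. Choose $\varepsilon_S\to0$ slowly, and call a species *ordinary* if its degree is at most $\varepsilon_Sn$. The other species are negligible in our averages. Lemma 4 holds for every sequence of choices, so it is uniform over ordinary species.

Given $G$, the coefficient $c_i$ is the probability that the first two stubs of $i$ lead to linked species. For distinct ordinary species $i,j$ of degree at least two, Lemma 4(a) with $q=2$ and $q=4$ gives

$$\mathbb E\,c_i\to c:=\iint W(s,t)\nu(s)\nu(t)\,ds\,dt,\qquad\mathbb E\,c_ic_j\to c^2.$$

Chebyshev's inequality gives $C_v\to c$, and $0<c<1$ because $0<W<1$. If $k_i\to\infty$, two random pairs of neighbors of $i$ are disjoint whp. Then $\mathbb E\,c_i^2\to c^2$, so $c_i\to c$. Finally,

$$1=\iint W=\iint f(s)f(t)(1-W)=Z^2(1-c).\tag{10}$$

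This proves Theorem 2(a).

### Path length

Let $i,j$ be distinct ordinary species. Summing Lemma 3 over paths of one and two links gives

$$\Pr(d(i,j)\le2)\le C\frac{k_ik_j}{M}+C\frac{k_ik_j}{M^2}\sum_uk_u^2\le C\frac{k_ik_j}{n}.\tag{11}$$

The first term also shows that whp $i$ and $j$ are not linked.

Conversely, $d(i,j)=2$ whp when $k_ik_j/n\to\infty$. To prove this, call $(u,u')\in N(i)\times N(j)$ *good* if $|N(u)\setminus N(u')|\ge an$. By Lemma 4(b) and Markov's inequality, we can choose $a$ so that at least half of these pairs are good with probability at least $1-2\varepsilon-o(1)$. Let $\Omega$ be the event that this happens and $d(i,j)>2$.

In a graph of $\Omega$, choose a good pair and a species $h\in N(u)\setminus N[u']$ other than $i$. Replace the links $ju'$ and $uh$ by $ju$ and $u'h$. There are at least $k_ik_j(an-2)/2$ such moves. In the resulting graph $u$ is the only common neighbor of $i$ and $j$, so the move is recovered from the ordered link $(u',h)$, for which there are at most $M$ choices. Hence

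$$\Pr(\Omega)\le\frac{2M}{k_ik_j(an-2)}\to0.\tag{12}$$

For arbitrary ordinary $i,j$, Lemma 4(b) shows that whp a neighbor of $i$ and a neighbor of $j$ share a neighbor. Thus $d(i,j)\le4$ whp. If $k_i\ge q$, Lemma 4(a) bounds the limiting probability that $d(i,j)>3$ by

$$\int\Big(1-\int W(s,t)\nu(s)\,ds\Big)^q\nu(t)\,dt,$$

which tends to zero as $q\to\infty$. Under the further assumptions of Theorem 2(b), a fraction $\varphi+o(1)$ of all pairs therefore lies at distance two, and a fraction $1-\varphi+o(1)$ at distance three.

It remains to show that rare long paths do not affect $L$. Fix $R$ so large that, by Lemma 3, a newly revealed stub leads into $U_R$ with conditional probability at most $1/10$. Revealing the stubs of a hub one at a time, Chernoff's bound and a union bound show that whp every hub has at least half its neighbors among the hubs. By Lemma 2, any two such sets of neighbors are joined by a link. So whp all hubs are within distance three of each other.

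Now explore breadth-first from any species $i$, one link at a time. Let $T_i$ count the links revealed before a hub is reached or the component is exhausted, truncated at $S$, with $T_i=0$ for hubs. Then $\Pr(T_i\ge r)\le10^{-r}$. Whp every connected pair satisfies $d(i,j)\le T_i+T_j+5$. The $T_i$ have bounded second moments, so by Cauchy–Schwarz the $o(S^2)$ exceptional pairs contribute $o(S^2)$ to the sum of distances. This proves Theorem 2(b).

### Power laws

We now deduce Theorem 1.

*The case $\kappa=0$.* For bounded $F$, the count in (9) is $(1-o(1))M$ for every pair of species. Conditioning on two neighbors of $i$ gives $\mathbb E\,c_i\le(1+o(1))K^2/M\to0$. This argument applies to any realizable degrees with $K^2=o(M)$.

*The profile.* Let $\kappa>0$, $b=\sqrt\kappa$ and $g=\gamma-1$. Formulas at $g=0$ are read as limits, and they also apply to $\gamma=1+\lambda/\ln K$. The number of species with degree at least $yK$ is asymptotic to $(1-g)(M/K)\int_y^1t^{-\gamma}dt$, and the largest degree is $K-O(1)$. Hence (A1) holds with

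$$x(s)=b\Big(1+\frac{gbs}{1-g}\Big)^{-1/g},\qquad x(s)=be^{-bs}\ \text{ for }g=0.\tag{13}$$

Condition (A2) holds because $\langle k\rangle$ is at least a positive power of $S$. We also have

$$\eta=(x/b)^{1-g},\qquad |x'|=\frac{\kappa}{1-g}(x/b)^{1+g}.$$

*The threshold.* Let $r_0=bz$ solve $x(r_0)=r_0$. Then $\kappa z=(1-g)(z^{-g}-1)/g$, and

$$D(r_0)=\frac{(1+g)z^{1-g}-g-(1-g)z}{g}.$$

This expression increases in $z\in(0,1)$ and vanishes precisely at the root in (2). At $z=(1-g)^{1/g}$ it equals $(3-g)(1-g)^{(1-g)/g}-1$. That value is positive, because

$$\ln(3-g)+\tfrac{1-g}{g}\ln(1-g)\ge\ln(3-g)-1+g/2>0.$$

The root is therefore smaller than $(1-g)^{1/g}$. So at $\kappa=\kappa^*$ we have $D(r_0)=0$ and $|x'(r_0)|=(1-z^g)/g>1$.

Keep $\kappa=\kappa^*$. For $r<r_0$ we have $D'(r)=x^{-1}(r)-x(r)$, and $D''(r)$ has the sign of

$$\frac{\kappa^2}{(1-g)^2}\Big(\frac{rx(r)}{\kappa}\Big)^{1+g}-1.$$

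This is negative near zero and positive at $r_0$. Since $rx(r)$ is unimodal, it changes sign once in between. As $D'(0+)=\infty$ and $D'(r_0)=0$, the function $D$ first rises and then falls on $(0,r_0)$. It vanishes at both ends, so it is nonnegative there. For $r>r_0$ we have $D'=2(r-x(r))>0$. Thus $D\ge0$ at $\kappa^*$.

To vary $\kappa$, write $x(s)=b\,\xi(bs)$ and $y=br$, where $\xi$ does not depend on $\kappa$. Then

$$D=\frac{y^2}{\kappa}+\int_y^\infty\min(\xi,y/\kappa)-\int_0^y\xi,$$

which strictly decreases in $\kappa$ for fixed $y$. Hence (A3) holds for $\kappa<\kappa^*$, and Theorem 2 gives item 1. For $\kappa>\kappa^*$, some $D(r)$ is negative and the Erdős–Gallai condition fails for large $S$.

*Small $\kappa$.* Equation (5) gives $f\ge x/Z$ and

$$\frac{x(s)}{f(s)}=\int f(t)(1-W(s,t))\,dt.$$

The right side is at least $(1-bx(s))/Z\ge(1-\kappa)/Z$, so $f\le Zb/(1-\kappa)$ when $\kappa<1$. Inserting this bound in the same identity gives $x/f\ge Z(1-2\kappa)/(1-\kappa)$. Thus $Zf=x(1+O(\kappa))$ uniformly, and integration gives $Z^2=1+O(\kappa)$. Therefore $c=(\int x^2)^2(1+O(\kappa))$, where $\int x^2=b(2-\gamma)/(3-\gamma)$.

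*The limit $\kappa\uparrow\kappa^*$.* Fix $y=br$ at its critical value, so that $\eta(r)>0$ is fixed. By (5) and $f\ge x/Z$,

$$r^2+2\eta(r)-1=\iint_{s,t<r}(1-W)+\iint_{s,t>r}W\ \ge\ \frac{\eta(r)^2}{Z^2+\kappa}.$$

The left side tends to zero. Hence $Z\to\infty$ and $c\to1$.

*The lower bound.* Put $w=\iint W^2$. Since $W$ is a probability density on the quadrant, (10) and Jensen's inequality give

$$\frac{c}{1-c}=Z^2-1=\iint W\cdot\frac{W}{1-W}\ge\frac{w}{1-w}.$$

Thus $c\ge w$. For $\gamma=1$, take $V(s,t)=\max(2-b(s+t)/2,\,0)$. Then

$$\iint WV\ge2\int x(s)(1-bs/2)\,ds=1,\qquad\iint V^2=\frac{16}{3\kappa}.$$

Cauchy–Schwarz gives $w\ge3\kappa/16$, completing item 2.

*Distances.* For $\gamma=1+\lambda/\ln K$, the variable $\ln k/\ln K$ converges in law to a variable $Y$ with density proportional to $e^{-\lambda y}$ on $[0,1]$. Since $\ln n\sim\ln K$, Theorem 2(b) applies with $\varphi=\Pr(Y+Y'>1)$, where $Y'$ is an independent copy. Now

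$$1-\varphi=(1-e^{-\lambda})^{-2}\int_0^1\lambda^2ye^{-\lambda y}\,dy,$$

which gives (3). For fixed $\gamma>1$ the degree of a random species is tight, so (11) gives $L\ge3-o(1)$. Theorem 2(b) supplies the upper bound. This proves Theorem 1.

## III. Discussion

We have shown that a link distribution with $\gamma\approx1$, extending to the scale $\sqrt{S\langle k\rangle}$, makes almost every large web a small world. An ordinary species draws its neighbors from a common pool of hubs, and a positive fraction of hub pairs are linked. This produces clustering without compartments. For $\gamma=1$, half of all species pairs have enough links to share a hub, and almost all the others are joined through two hubs. This gives the path length $5/2$.

The webs of Montoya and Solé have $\kappa$ of order one. Matching a pure $1/k$ law to the reported mean degrees gives the values below. The measured clustering comes from their reported ratios and from Albert and Barabási (2002).

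| Web | $S$ | $K$ | $\kappa$ | $\kappa/4$ | Measured $C_v$ | $\langle k\rangle/S$ |
|---|---|---|---|---|---|---|
| Ythan (1) | 93 | 37 | 1.68 | 0.42 | 0.22 | 0.09 |
| Ythan (2) | 134 | 36 | 1.11 | 0.28 | 0.22 | 0.06 |
| Silwood | 154 | 16 | 0.35 | 0.09 | 0.15 | 0.03 |

The leading term $\kappa/4$ is within a factor of two of each measurement. This is only a check of scale. Our theorems are asymptotic, and at $\gamma=1$ the fraction of species with one link vanishes only as $1/\ln K$. The measured path length is 2.43 for Ythan (2), but it is 3.40 for the sparse Silwood web, well above the limit. We have analysed no new data, and the theorems do not decide whether a particular web follows a power law.

The parameter $\kappa$ also clarifies the disagreement in the literature. Exponential degree tails at fixed link density have $\kappa=0$, and clustering then vanishes, in agreement with Camacho et al. (2002). Power laws with $0<\kappa<\kappa^*$ keep a positive clustering at arbitrarily large size. Both outcomes arise from uniformly random wiring, given the degrees.

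An excess of clustering over an Erdős–Rényi graph therefore cannot by itself show that a web is organized for homeostasis. Payrató-Borràs et al. (2019) reached a similar conclusion about nestedness in mutualistic networks. Theorem 2 supplies a more demanding reference for large webs: the clustering should approach $1-Z^{-2}$, and it should not depend on degree for $1\ll k\ll\sqrt{S\langle k\rangle}$. Departures from these predictions would indicate structure beyond the degrees.

Two ecological questions remain. One is which assembly processes generate such a broad distribution of links. The other is whether the resulting webs recover quickly from perturbations, which depends on the directions and strengths of interactions that an undirected graph omits.
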